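\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\oh}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\Kbar}{\bar{K}}
\newcommand{\Pt}{\tilde{P}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\res}{res}
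\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Segre}{Segre}
\DeclareMathOperator{\divv}{div}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Explicit descent on abelian varieties]%
{Explicit descent on abelian varieties:\\ the Segre embedding method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cremona, Fisher, O'Neil, Simon and Stoll find the degree~$n$ model of an
$n$-covering of an elliptic curve by showing that a projection of its model
in $\PP^{n^2-1}$ factors through the Segre embedding. We prove such a
factorisation for every polarisation, separable or not, of every abelian
variety over every field. We show that the resulting rank one conditions
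generate the ideal of a suitable large model precisely when the polarisation
is very ample. Finally we give a closed formula for the equations of the
small model, in all degrees, in terms of a trivialisation of the obstruction
algebra. This removes the elimination step from the method, even for elliptic
curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g \ge 1$ over a field~$K$, and
let $L$ be an ample line bundle on~$A$, with $d = h^0(L)$ and associated
polarisation~$\lambda$. A class in $H^1(K,A[\lambda])$ determines a
torsor~$X$ under~$A$, together with a twist $X \dra S$ of the map
$A \dra \PP^{d-1}$ given by~$|L|$. If $K$ is a global field and the class
lies in the Selmer group, then the Brauer-Severi variety $S$ is isomorphic
to~$\PP^{d-1}$. The geometric part of an explicit descent is the passage from
the cohomology class to equations for the image of~$X$. One needs these
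equations to search for rational points on~$X$, or to present an element of
the Tate-Shafarevich group as a counterexample to the Hasse principle. The
most important case is $n$-descent, where $\lambda$ is $n$ times a principal
polarisation and $d = n^g$.

For an elliptic curve~$E$, with $n \ge 3$ prime to the characteristic, this
problem was solved by Cremona, Fisher, O'Neil, Simon and Stoll
\cite{paperI,paperII,paperIII}. The main theorem of~\cite{paperII}
(Theorem~8.1 there) starts from an embedding of the covering curve
in~$\PP(R)$, where $R$ is the affine algebra of~$E[n]$. As a vector space,
$R$ is identified with a central simple algebra, the obstruction algebra. The
theorem says that projection to the elements of trace zero takes the curve
into the elements of rank one, that is, into the Segre image of
$S \times S^\vee$, and that the resulting map to~$S$ is the one required.
Equations are then obtained by trivialising the algebra and eliminating
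variables. The argument uses osculating hyperplanes, which are special to
curves. It also uses the splitting of a matrix algebra into scalars and
matrices of trace zero, which does not exist when the characteristic
divides~$n$.

In higher dimension the explicit constructions we know of concern particular
small cases. Two-coverings of genus~2 Jacobians were written down by Gordon
and Grant~\cite{GG} and by Flynn, Testa and van Luijk~\cite{FTvL}. The
corresponding twisted Kummer surfaces are computed in \cite{Yan,FY}; one way
to do this, close to the flex algebra method of~\cite{paperI}, is to find a
change of coordinates over an extension of~$K$. Fisher and
Radi\v{c}evi\'c~\cite{FR} have recently used trivectors to compute
$3$-coverings of genus~2 Jacobians in~$\PP^8$. For any polarisation of degree
prime to the characteristic, Laga~\cite{Laga} has shown that torsors carrying
a divisor class of type~$\lambda$ correspond to theta groups. This is an
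abstract correspondence, and does not provide equations.

In this paper we prove the Segre factorisation with no restriction on the
dimension, the polarisation or the field (Theorem~\ref{master}). It applies
to every Galois invariant ample divisor class on every torsor under an
abelian variety. The trace zero projection is replaced by a family of
$R$-linear maps that do not depend on the cohomology class. For $n$-descent
these are the multiplications by theta functions of order $n-1$, restricted
to~$A[n]$ (Theorem~\ref{principal}). One choice gives back the theorem
of~\cite{paperII}, and another makes projection unnecessary. We also describe
all multipliers that lead to elements of rank one (Theorem~\ref{classify}).

We then go further in two ways. The first is a converse: the rank one
conditions generate the whole ideal of the large model of~$X$
(Theorem~\ref{minors}). For $n$-descent this holds if and only if $n \ge 3$.
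The second is a closed formula for all the equations of~$X$ in~$\PP^{d-1}$
(Theorem~\ref{formula}), again for any $K$, $A$ and~$\lambda$. For example,
if $\lambda$ is separable and translation by $T \in A[\lambda]$ is given by
the matrix~$\bM(T)$, then the quadrics containing the image of~$X$ are
spanned by the entries of
\[ \sum_{T \in A[\lambda]} a(T) \; \bM(T)\bx \otimes \bM(T)^{-1}\bx , \]
where $a$ runs over an explicit vector space that is the same for all~$X$.

We say nothing here about computing the Selmer group as an abstract group,
or about algorithms for trivialising a central simple algebra. As
in~\cite{paperII}, a cocycle and a trivialisation are part of the input.

\section{Background and overview}\label{bckgd}

Throughout, $K$ is an arbitrary field and $\lambda : A \to \hat{A}$ is a
polarisation of degree~$d^2$. From now on we do not assume that $\lambda$
comes from a line bundle defined over~$K$. We write $O$ for the origin
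of~$A$ and $t_P$ for translation by~$P$. Let $\Gamma = \Spec R$ be the kernel
of~$\lambda$, let $\Delta : R \to R \otimes R$ be the comultiplication, and
let $R^*$ be the dual vector space of~$R$. The pairing $\pair{a}{h}$ between
$R^*$ and~$R$ is applied entry by entry when $h$ is a matrix. For a vector
space~$V$ we write $\PP(V)$ for the space of lines in~$V$.

Since $\Gamma$ need not be reduced, $H^1(K,\Gamma)$ is a flat cohomology
group, and points are allowed to have values in any $K$-algebra~$K'$. In
particular a formula that holds for all $T,T' \in \Gamma$ is an identity in
$R \otimes R$.

The classes of line bundles $M$ on~$A$ with $\phi_M = \lambda$ form a
torsor~$B$ under~$\hat{A}$. Let $\UU$ be the universal line bundle on
$A \times B$, rigidified along $O \times B$, and let $p : A \times B \to B$
be the projection. Then $\EE = p_*\UU$ is a vector bundle of rank~$d$, with
fibre $H^0(A,\UU_b)$ at~$b$.

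Given $M \in B(K')$, let $\widetilde{M}$ be the complement of the zero
section in the total space of~$M^{-1}$. Sections of~$M^j$ are functions
on~$\widetilde{M}$ that are homogeneous of degree~$j$, and the rigidification
is a point $o \in \widetilde{M}$ above~$O$. The $\Gm$-equivariant
automorphisms of~$\widetilde{M}$ that cover a translation form the theta
group~$\GG(M)$. We use the following facts from~\cite[\S 23]{MumfordAV},
valid in any characteristic. The theta group is a central extension
of~$\Gamma$ by~$\Gm$, evaluation at~$o$ identifies it
with~$\widetilde{M}|_\Gamma$, and its commutator pairing
$e : \Gamma \times \Gamma \to \Gm$ identifies $\Gamma$ with its Cartier dual.
As $H^0(B,\oh_B) = K$, the pairing does not depend on~$M$. On coordinate
rings, the duality says that
\begin{equation}\label{perfect}
  R^* \longrightarrow R, \quad
  a \longmapsto \bigl(T \mapsto \pair{a}{e(\cdot,T)}\bigr)
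  \quad \text{is bijective.}
\end{equation}
So a subspace of an $R$-module that is stable under all the characters
$e(T,\cdot)$ is a submodule, as one sees by taking $T$ to be the universal
point of~$\Gamma$.

A {\em lifting} on~$M$ is a scheme-theoretic section $T \mapsto \alpha_T$ of
$\GG(M) \to \Gamma$ with $\alpha_O = 1$. Its {\em cocycle} $\eta$ is defined
by $\alpha_T \alpha_{T'} = \eta(T,T') \alpha_{T+T'}$, and satisfies
\begin{equation}\label{cocycle}
\begin{gathered}
  \eta(T,T')\,\eta(T+T',T'') = \eta(T',T'')\,\eta(T,T'+T''), \\
  \eta(O,T) = \eta(T,O) = 1, \qquad \eta(T,T') = e(T,T')\,\eta(T',T).
\end{gathered}
\end{equation}
The other liftings are the $\gamma\alpha$, where $\gamma$ is a unit
on~$\Gamma$ with $\gamma(O) = 1$. The cocycle of~$\gamma\alpha$ is
$\eta\,\partial\gamma$, where
$\partial\gamma = (\gamma \otimes \gamma)/\Delta\gamma$.

Let $Z \subset (R \otimes R)^\times$ be the set of solutions
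of~\eqref{cocycle}, and let $H$ be the group of solutions of the same
equations with $e$ replaced by~$1$. Our input is an element $\eta \in Z$. If
$\lambda$ comes from a line bundle $L$ over~$K$, then $L$ has a lifting,
because $\Pic R = 0$. Writing $\eps$ for its cocycle, we have $Z = \eps H$,
and $\eta = \eps\rho$ where $\rho \in H$ represents a class
in~$H^1(K,\Gamma)$. This is the notation of~\cite{paperII}.

The paper is arranged around the following diagram, which is that of
Theorem~\ref{master}.
\begin{equation}\label{diagram}
\begin{gathered}
\xymatrix@C=4pc{
  X \ar@{-->}[r]^-{f_X \times f_u^\vee} \ar@{-->}[d]_{g_X}
    & S \times S^\vee \ar[r]^-{\Segre} & \PP(D_\eta) \\
  \PP(R^r) \ar@{-->}[rr]^-{m_u} & & \PP(R) \ar[u]_{\varphi_\eta}^{\wr} }
\end{gathered}
\end{equation}
In Section~\ref{XtoPR} we construct from~$\eta$ a torsor~$X$, a covering map
$\pi : X \to B$ and the map~$g_X$. In Section~\ref{algebra} we construct the
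obstruction algebra~$D_\eta$ and the linear isomorphism~$\varphi_\eta$. The
maps $m_u$ are defined in Section~\ref{segre}, where we prove that the
diagram commutes. The idea is that a point $x \in X$ is a line bundle~$M$
together with a trivialisation of~$M|_\Gamma$, so that $H^0(A,M)$ restricts
to a subspace of~$R$. This subspace turns out to be the minimal right ideal
of~$D_\eta$ representing~$f_X(x)$.

In Section~\ref{ncov} we specialise to $n$-descent, where we can take $r = 1$
and the maps from~$X$ are morphisms. Equations for $X$ in $\PP(R^r)$ and
in~$\PP^{d-1}$ are found in Sections \ref{eqsbig} and~\ref{eqssmall}. Only
the last of these steps requires $D_\eta$ to be split over~$K$.

\section{Mapping $X$ to $\PP(R^r)$}\label{XtoPR}

The algebra in the following proof is a version of the flex algebra
of~\cite{paperI}.

\begin{Lemma}\label{split}
Let $C$ be a $K$-algebra, and let $\rho \in (R \otimes R \otimes C)^\times$
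satisfy the equations defining~$H$. The units $\gamma$ with
$\partial\gamma = \rho$ form a $\Gamma$-torsor over~$C$, on which $T$ acts as
multiplication by~$e(\cdot,T)$. The map $a \mapsto \pair{a}{\gamma}$
identifies $R^* \otimes C$ with its coordinate ring.
\end{Lemma}

\begin{proof}
The rule $\pair{aa'}{h} = \pair{a \otimes a'}{\rho\,\Delta h}$ makes
$R^* \otimes C$ a commutative $C$-algebra, whose identity is evaluation
at~$O$. A homomorphism from it to a $C$-algebra~$K'$ is an element
$\gamma \in R \otimes K'$ with $\gamma \otimes \gamma = \rho\,\Delta\gamma$
and $\gamma(O) = 1$. Such a $\gamma$ is a unit, since
$\gamma(T)\gamma(-T) = \rho(T,-T)$. So the solutions of
$\partial\gamma = \rho$ form a faithfully flat finite $C$-scheme. Two
solutions differ by a character of~$\Gamma$, and this is $e(\cdot,T)$ for a
unique~$T$.
\end{proof}

For $\rho \in H$ we write $\xi(\rho) \in H^1(K,\Gamma)$ for the class of this
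torsor. Every class occurs. Indeed $H^1(K,\Res_{R/K}\Gm) = 0$ by Hilbert's
Theorem~90, so any $\Gamma$-torsor embeds equivariantly in $\Res_{R/K}\Gm$.
The maps $\gamma \mapsto \gamma(O)$ and $\gamma \mapsto \partial\gamma$ are
constant on its image, and after scaling the first to~$1$ the second gives
the required $\rho \in H$.

\begin{Definition}
For $\eta \in Z$, let $X = X_\eta$ be the functor whose $K'$-points are the
pairs $(M,\alpha)$, with $M \in B(K')$ and $\alpha$ a lifting on~$M$ with
cocycle~$\eta$. Let $\pi : X \to B$ be the map that forgets~$\alpha$.
\end{Definition}

The theta group is unchanged if $M$ is twisted by a line bundle from the
base, and automorphisms of~$M$ act trivially on it. So $A$ acts on~$X$ by
$(M,\alpha) + P = (t_P^*M, t_P^*\alpha)$, and
$\pi(x+P) = \pi(x) + \lambda(P)$. If $x = (M,\alpha)$ and $s$ is a section
of~$M$, or just of~$M|_\Gamma$, we define $\res_x(s) \in R \otimes K'$ by
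\[ \res_x(s)(T) = s(\alpha_T\, o). \]
Let $\FF = p_*(\UU|_{\Gamma \times B})$, an invertible
$R \otimes \oh_B$-module.

\begin{Proposition}\label{torsor}
The functor $X$ is a torsor under~$A$. For $T \in \Gamma$ we have
\begin{equation}\label{transl}
  (M,\alpha) + T = (M, e(\cdot,T)\alpha), \qquad
  \res_{x+T} = e(\cdot,T) \res_x .
\end{equation}
The map $R^* \otimes_R \FF \to \pi_*\oh_X$ that sends $a \otimes u$ to the
function $x \mapsto \pair{a}{\res_x(u)}$ is an isomorphism.
\end{Proposition}

\begin{proof}
Identifying $t_T^*M$ with~$M$ by means of~$\alpha_T$ turns $t_T^*\alpha$ into
$T' \mapsto \alpha_T^{-1}\alpha_{T'}\alpha_T = e(T',T)\alpha_{T'}$. This
proves~\eqref{transl}.

Since $\Gamma$ is finite, $B$ is covered by affine open sets on which $\FF$
has a generator~$u_0$ with $u_0(o) = 1$. On such a set, let $\beta$ be the
lifting with $u_0(\beta_T\, o) = 1$, and let $\eta_0$ be its cocycle. A point
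of~$X$ is then a lifting $\gamma\beta$ with $\partial\gamma = \eta/\eta_0$,
and at this point $\res_x(u_0) = \gamma$. Lemma~\ref{split} now gives the
last statement. With~\eqref{transl} it also shows that $\pi$ is a torsor
under $\Gamma \subset A$. As $B$ is a torsor under $A/\Gamma = \hat{A}$, it
follows that $X$ is a torsor under~$A$.
\end{proof}

A point $x_0 = (L,\alpha)$ of~$X$ over the separable closure $K^s$ gives an
isomorphism $A \cong X$, $P \mapsto x_0 + P$, and so lets us regard $L$ as a
line bundle on~$X$. Its class $[L]$ does not depend on~$x_0$, and is
therefore Galois invariant. The next proposition shows that our setting is
the most general one. For separable~$\lambda$ it is part of the
correspondence in~\cite{Laga}, where it is also shown that the pairs in
question need not exist.

\begin{Proposition}
Let $Y$ be a torsor under~$A$, and let $[M] \in \Pic(Y_{K^s})$ be a Galois
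invariant class inducing~$\lambda$. Then $(Y,[M]) \cong (X_\eta,[L])$ for
some $\eta \in Z$.
\end{Proposition}

\begin{proof}
The isomorphisms between $M$ and its conjugates are unique up to scalars, so
the theta group of~$M$ descends to~$K$. Since $\Pic R = 0$ it has a
lifting~$\alpha$ over~$K$, with cocycle $\eta$ say. Send $y \in Y$ to the
pull-back of $(M,\alpha)$ along $P \mapsto y+P$. This is a Galois equivariant
map of $A$-torsors $Y \to X_\eta$, hence an isomorphism over~$K$, and it
takes $[M]$ to~$[L]$.
\end{proof}

Now fix an ample line bundle $N$ on~$B$, and put $r = h^0(B,N)$. On each
geometric fibre of $\Gamma \times B \to \Gamma$ the bundle
$\UU \otimes p^*N$ is algebraically equivalent to~$N$, so has no higher
cohomology. Hence $H^0(B,\FF \otimes N)$ is a free $R$-module of rank~$r$,
whose formation commutes with base change. We fix a basis $u_1,\dots,u_r$.
These choices do not involve~$\eta$. Let
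$G_i \in R \otimes H^0(X,\pi^*N)$ be given by $G_i(x) = \res_x(u_i)$, let
$G = (G_1,\dots,G_r)$, and let $g_X : X \dra \PP(R^r)$ be the map defined
by~$G$.

\begin{Proposition}\label{complete}
The coordinates of~$G$, relative to a $K$-basis of~$R^r$, are a basis of
$H^0(X,\pi^*N)$. So $g_X$ is given by the complete linear system~$|\pi^*N|$.
\end{Proposition}

\begin{proof}
Tensor the isomorphism of Proposition~\ref{torsor} with~$N$ and take global
sections. The dual $R^*$ of a finite dimensional Hopf algebra is a free
$R$-module of rank one~\cite{LS}, so we obtain
$R^* \otimes_R H^0(B,\FF \otimes N) \cong H^0(X,\pi^*N)$.
\end{proof}

\section{The Obstruction Algebra in Any Characteristic}\label{algebra}

Let $D_\eta$ be the vector space~$R^*$ with the multiplication
\[ \pair{a * a'}{h} = \pair{a \otimes a'}{\eta\,\Delta h}. \]
By~\eqref{cocycle} this is an associative algebra. If
$\delta_T \in D_\eta \otimes K'$ is evaluation at $T \in \Gamma(K')$, then
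$\delta_O = 1$ and $\delta_T * \delta_{T'} = \eta(T,T')\delta_{T+T'}$. So
$D_{\eps\rho}$ is the algebra $A_\rho$ of~\cite{paperII} in the case treated
there.

\begin{Proposition}\label{csa}
The algebra $D_\eta$ is central simple, of dimension~$d^2$.
\end{Proposition}

\begin{proof}
It suffices to prove simplicity when $K = \Kbar$. Let $I \subset R$ be the
annihilator of a two-sided ideal. We have
\begin{align*}
  \pair{\delta_T * a * \delta_T^{-1}}{h} &= \pair{a}{e(T,\cdot)h}, \\
  \pair{\delta_T * a}{h} &= \pair{a}{\eta(T,\cdot)\,h(T+\cdot)}.
\end{align*}
The first formula and~\eqref{perfect} show that $I$ is an ideal of~$R$. The
second then shows that the subscheme of~$\Gamma$ defined by~$I$ is stable
under all translations. So it is empty or the whole of~$\Gamma$.
\end{proof}

The reduced trace form on a central simple algebra is non-degenerate in every
characteristic. We may therefore define a linear isomorphism
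$\varphi_\eta : R \to D_\eta$ by
\[ \Trd\bigl(\varphi_\eta(z) * a\bigr) = \pair{a}{z}
   \qquad \text{for all } a \in D_\eta . \]

A homomorphism $\tau : D_\eta \to \Mat_d(K)$ is automatically an isomorphism,
and is called a {\em trivialisation}. Writing $\tau(a) = \pair{a}{\bM}$, we
see that it amounts to a matrix $\bM \in \Mat_d(R)$ with
\[ \bM(O) = 1, \qquad \bM(T)\bM(T') = \eta(T,T')\bM(T+T'). \]
The entries of~$\bM$ are a basis of~$R$, and
\begin{equation}\label{phi}
  \tau\varphi_\eta(z) = U \quad \Longleftrightarrow \quad z = \Tr(U\bM).
\end{equation}

\begin{Proposition}\label{triv}
Let $x_0 = (L,\alpha)$ be a point of~$X$ over a field~$K'$, and let $v$ be a
column vector whose entries are a basis of~$H^0(L)$. Then the formula
\begin{equation}\label{col}
  v \circ \alpha_T = \bM(T)\, v
\end{equation}
defines a trivialisation of $D_\eta \otimes K'$, and every trivialisation
arises from some basis. If $K$ is a global field and $X$ is everywhere
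locally soluble, then $D_\eta \cong \Mat_d(K)$.
\end{Proposition}

\begin{proof}
We have $v \circ \alpha_T\alpha_{T'} = \bM(T)\bM(T')v$, which gives the first
statement. The second is the Skolem-Noether theorem, and the third follows
from the first by the Albert-Brauer-Hasse-Noether theorem.
\end{proof}

\section{The Segre Factorisation for $X$}\label{segre}

Let $S$ and $S^\vee$ be the varieties of right and left ideals of~$D_\eta$ of
dimension~$d$. Intersection of ideals is an isomorphism, denoted $\Segre$,
from $S \times S^\vee$ onto the rank one locus in~$\PP(D_\eta)$. After a
trivialisation, $S$ and~$S^\vee$ become the projective spaces of column and
row vectors, and $\Segre$ multiplies a column by a row.

Put $W = H^0(A \times B, \UU \otimes p^*N) = H^0(B,\EE \otimes N)$. For
$u \in W$ we write $u_b$ for the restriction of~$u$ to $A \times \{b\}$. The
restriction of~$u$ to $\Gamma \times B$ is $\sum c_i u_i$ for unique
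$c_i \in R$, and we define
\[ m_u : R^r \longrightarrow R, \qquad
   (z_1,\dots,z_r) \longmapsto c_1z_1 + \dots + c_rz_r . \]
This map does not depend on~$\eta$.

\begin{Theorem}\label{master}
Let $(A,\lambda)$ be any polarised abelian variety over any field~$K$. Let
$\eta \in Z$ and $X = X_\eta$, and let $u \in W$ be non-zero. Then there are
rational maps $f_X : X \dra S$ and $f_u^\vee : X \dra S^\vee$, defined
over~$K$, with the following properties.
\begin{enumerate}
\item The diagram~\eqref{diagram} commutes, that is,
\[ \varphi_\eta \circ m_u \circ g_X = \Segre \circ\, (f_X \times f_u^\vee). \]
\item The map $f_X$ is given by the complete linear system of~$[L]$, and is
independent of $N$ and~$u$. The hyperplane $f_u^\vee(x)$ corresponds to the
translate by~$x$ of the divisor of~$u_{\pi(x)}$.
\item For $\rho \in H$, the covering $X \to B$ and the diagram $[X \dra S]$
attached to~$\eta\rho$ are the twists by $\xi(\rho) \in H^1(K,\Gamma)$ of
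those attached to~$\eta$.
\end{enumerate}
\end{Theorem}

If $L$ is defined over~$K$ and $\eps$ is as in Section~\ref{bckgd}, then
$X_\eps = A$. So (iii) says that $\eps\rho$ gives the twist of
$[A \dra \PP^{d-1}]$ by~$\xi(\rho)$. When $D_\eta$ is split, composing with
a trivialisation turns~\eqref{diagram} into a diagram with
$\PP^{d-1} \times (\PP^{d-1})^\vee \to \PP(\Mat_d)$ in its top row.

We prove two lemmas first. Here, and whenever we work over~$\Kbar$ below, we
fix $x_0 = (L,\alpha) \in X(\Kbar)$ and use it to identify $X$ with~$A$. We
take $v$, $\bM$ and~$\tau$ as in Proposition~\ref{triv}. Let
$\Pt \in \widetilde{L}$ lie above~$P$, and let $M = \UU_{\pi(P)}$. There is a
unique $\Gm$-equivariant map $\iota_{\Pt} : \widetilde{M} \to \widetilde{L}$
that covers~$t_P$ and sends $o$ to~$\Pt$. Each section of~$M$ can be written
uniquely as $\ell\, v \circ \iota_{\Pt}$, with $\ell$ a row vector.

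\begin{Lemma}\label{key}
If $s = \ell\, v \circ \iota_{\Pt}$, then $\res_P(s) = \ell\,\bM\, v(\Pt)$
and $\tau\varphi_\eta(\res_P(s)) = v(\Pt)\,\ell$.
\end{Lemma}

\begin{proof}
The lifting that belongs to the point $x_0 + P$ is
$T \mapsto \iota_{\Pt}^{-1}\alpha_T\,\iota_{\Pt}$. Therefore
\[ \res_P(s)(T) = \ell\, v(\alpha_T \Pt) = \ell\,\bM(T)\,v(\Pt)
   = \Tr\bigl(v(\Pt)\,\ell\,\bM(T)\bigr). \]
Now apply~\eqref{phi}.
\end{proof}

For a local section $u$ of~$\EE$, define a row vector $\ell_u(\Pt)$ by
$u_{\pi(P)} = \ell_u(\Pt)\, v \circ \iota_{\Pt}$. It is homogeneous of degree
$-1$ in~$\Pt$, and so we obtain an isomorphism
\begin{equation}\label{mukai}
  \pi^*\EE \cong (L^{-1})^{\oplus d},
\end{equation}
familiar from~\cite{Mukai}. Since
$\iota_{\alpha_T\Pt} = \alpha_T\,\iota_{\Pt}$, the row $\ell = \ell_u$
satisfies
\begin{equation}\label{row}
  \ell \circ \alpha_T = \ell\,\bM(T)^{-1}.
\end{equation}
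Conversely, by descent along~$\pi$, any row of sections of~$L^{-1}$
satisfying~\eqref{row} is of the form~$\ell_u$. The same holds after twisting
by a line bundle from~$B$.

\begin{Lemma}\label{basis}
As $u$ runs over a basis of~$W$, the entries of the rows~$\ell_u$ run over a
basis of $H^0(\pi^*N \otimes L^{-1})$.
\end{Lemma}

\begin{proof}
The $d$ entries of~$\ell_u$ define a map $\EE^{\oplus d} \to \pi_*L^{-1}$
between vector bundles of rank~$d^2$. Evaluation at the points $\alpha_T\Pt$
identifies the fibre of $\pi_*L^{-1}$ at~$\pi(P)$ with~$R$. By~\eqref{row}
the image of our map in this fibre is spanned by the entries of
$\bM(T)^{-1} = \bM(-T)/\eta(T,-T)$, and these span~$R$. So the map is an
isomorphism. Tensor with~$N$ and take global sections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{master}]
Since $\res_x$ is $R$-linear we have $m_u(G(x)) = \res_x(u_{\pi(x)})$. So
over~$\Kbar$, Lemma~\ref{key} gives
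\begin{equation}\label{rankone}
  \tau\varphi_\eta\bigl(m_u(G)\bigr) = v\,\ell_u .
\end{equation}
The right hand side is generically of rank one. Hence
$\varphi_\eta \circ m_u \circ g_X$ is a rational map, defined over~$K$, to
the image of $S \times S^\vee$. We define $f_X$ and~$f_u^\vee$ to be its
components. They are given by $v$ and~$\ell_u$, and this proves (i) and~(ii).

For (iii), let $\gamma$ be a solution of $\partial\gamma = \rho$ over some
$K$-algebra. Then $(M,\alpha) \mapsto (M,\gamma\alpha)$ is an isomorphism
$X_\eta \to X_{\eta\rho}$ over~$B$, and it multiplies $G$ by~$\gamma$. Also
$\delta_T \mapsto \gamma(T)^{-1}\delta_T$ is an isomorphism of algebras
$D_\eta \to D_{\eta\rho}$, and it takes $\varphi_\eta(z)$ to
$\varphi_{\eta\rho}(\gamma z)$. As $m_u$ commutes with multiplication
by~$\gamma$, these two maps form an isomorphism of diagrams.
By~\eqref{transl}, replacing $\gamma$ by $e(\cdot,T)\gamma$ composes this
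isomorphism with translation by~$T$. Thus the second diagram is the twist of
the first by the torsor of Lemma~\ref{split}.
\end{proof}

We write $\equiv$ for algebraic equivalence. If $\pi^*N \equiv L^k$ with
$k \ge 2$, then Lemma~\ref{basis} gives $\dim W = (k-1)^g$. There is always
such an~$N$ over~$K$. Indeed by~\eqref{mukai} we may take
\begin{equation}\label{canonical}
  N = (\det\EE)^{-2}, \qquad k = 2d .
\end{equation}

\section{The Segre Factorisation for $n$-Coverings}\label{ncov}

In this section $\lambda = n\lambda_0$, with $\lambda_0$ principal and
$n \ge 2$. Thus $\Gamma = A[n]$ and $d = n^g$. We suppose given a line bundle
$Q$ on~$A$ with $\phi_Q = (n-1)\lambda_0$. One exists whenever $\lambda_0$
comes from a $K$-rational divisor. One also exists whenever $n$ is odd, since
the pull-back of the Poincar\'e bundle by $(1,\lambda_0)$
represents~$2\lambda_0$.

Each bundle $\UU_b \otimes Q^{-1}$ has a one-dimensional space of sections.
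So $N = (p_*(\UU \otimes Q^{-1}))^{-1}$ is a line bundle on~$B$, and there is
a tautological section $\vartheta$ of $\UU \otimes Q^{-1} \otimes p^*N$.
Over~$\Kbar$, choose a theta divisor $\Theta$ for~$\lambda_0$ and identify
$A$ with~$B$ by $y \mapsto Q \otimes t_y^*\oh(\Theta)$. Then $\vartheta$ has
divisor $\{(P,y) : P+y \in \Theta\}$, and restricting to $O \times B$ gives
$N \cong \oh(\Theta)$. The map $\pi$ becomes multiplication by~$n$, followed
by a translation. So $r = 1$ and $\pi^*N \equiv \oh(n^2\Theta) \equiv L^n$.

The section $\vartheta$ does not vanish identically on any
$\{T\} \times B$. We may therefore take $u_1 = \omega\vartheta$, where
$\omega$ is a generator of~$Q|_\Gamma$.

\begin{Theorem}\label{principal}
With these choices $g_X : X \to \PP(R) \cong \PP^{n^{2g}-1}$ is an embedding,
and $W = H^0(A,Q)\,\vartheta$. Let $s \in H^0(A,Q)$ be non-zero, and put
$u = s\vartheta$ and $c = s|_\Gamma/\omega \in R$. Then $f_X$ and $f_u^\vee$
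are morphisms, and
\[ \varphi_\eta\bigl(c \cdot g_X(x)\bigr)
   = \Segre\bigl(f_X(x), f_u^\vee(x)\bigr) \qquad \text{for all } x \in X. \]
\end{Theorem}

\begin{proof}
By Lefschetz's theorem $\pi^*N$ is very ample and $L$ is base point free. The
inclusion $H^0(A,Q)\,\vartheta \subset W$ is an equality because both sides
have dimension $(n-1)^g$. The map $m_u$ is multiplication by~$c$. Finally
$u_b \ne 0$ for all~$b$, so neither factor on the right of~\eqref{rankone}
vanishes anywhere.
\end{proof}

Two choices of~$s$ deserve mention. If $n \ge 3$ and $K$ is infinite, then
$Q$ is base point free and has a section~$s$ with no zeros on~$\Gamma$.
Taking $\omega = s|_\Gamma$ gives $c = 1$. Thus $\varphi_\eta \circ g_X$
itself factors through the Segre embedding.

Suppose instead that $n$ is prime to the characteristic, and that $s$
vanishes at~$O$ but at no other point of~$A[n]$. Take $\omega = s$ away
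from~$O$, so that $c$ is the characteristic function of
$A[n] \setminus \{O\}$. We have $\Trd(\delta_T) = 0$ for $T \ne O$, and hence
$\varphi_\eta(z) = d^{-1}\sum_T z(T)\delta_T^{-1}$. So multiplication by~$c$
becomes the projection of~$D_\eta$ onto the elements of trace zero. For an
elliptic curve, take $Q = \oh((n-1)O)$ and $s = 1$. The divisor $f_u^\vee(x)$
then contains $(n-1)(x)$, so it is cut out by the osculating hyperplane, and
the coefficient of~$\delta_T$ in $\varphi_\eta(G)$ has divisor $\pi^*(T)$. Up
to the scaling of the coordinates, this is \cite[Theorem~8.1]{paperII}. For
elliptic curves, further multipliers are implicit in
\cite[Lemma~6.5]{paperII}.

We now show that a multiplier producing elements of rank one can only ever
produce a translate of~$f_X$, and that we have found all those that produce
$f_X$ itself.

\begin{Theorem}\label{classify}
Let $K = \Kbar$. Let $c \in R$ be non-zero, and suppose that
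$\varphi_\eta(c\,G(x))$ has rank at most one for all $x \in X(K)$. Then there
is a point $P_0 \in A(K)$ such that $\varphi_\eta(c\,G(x))$ lies in the right
ideal $f_X(x+P_0)$ for all~$x$. We can take $P_0 = O$ if and only if
$c = s|_\Gamma/\omega$ for some $s \in H^0(A,Q)$.
\end{Theorem}

\begin{proof}
The matrix $U = \tau\varphi_\eta(c\,G)$ is non-zero by
Proposition~\ref{complete}. By \eqref{transl} and~\eqref{phi} it satisfies
$U(P+T) = \bM(T)U(P)\bM(T)^{-1}$. So $\ell \mapsto \ell U$
preserves~\eqref{row}, and defines a map $\EE \to \EE \otimes N$ of generic
rank one. The saturation of its image is reflexive of rank one, and hence is
a line bundle~$N_1$. The factorisation $\EE \to N_1 \to \EE \otimes N$ gives
$U = v'\ell'$, where $v'$ is a column of sections of $L \otimes \pi^*N_1$
satisfying~\eqref{col}, and $\ell'$ is a row of sections of
$L^{-1} \otimes \pi^*(N \otimes N_1^{-1})$.

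Effective divisors on an abelian variety are nef. So, in additive notation,
$n\Theta + n^2N_1$ and $(n^2-n)\Theta - n^2N_1$ are nef. The endomorphism
$\beta = \lambda_0^{-1}\phi_{N_1}$ is fixed by the Rosati involution, and by
\cite[\S 21]{MumfordAV} its eigenvalues are real and lie in
$[-1/n,\,1-1/n]$. They are the roots of a monic polynomial with integer
coefficients, and have absolute value less than one, so they are all zero.
Positivity of the Rosati involution gives $\beta = 0$. Therefore
$N_1 \cong \UU|_{\{P_0\} \times B}$ for some $P_0 \in A(K)$.

Evaluating sections at~$P_0$ is a second map $\EE \to N_1$. The corresponding
column $v''$ also satisfies~\eqref{col}, and its value at~$P$ represents
$f_X(P+P_0)$. By~\eqref{col} the constant rows that annihilate~$v'$ form a
proper $\Mat_d(K)$-submodule of the space of rows, and so are zero. Hence the
entries of~$v'$ are a basis of the $d$-dimensional space
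$H^0(L \otimes \pi^*N_1)$, and $v'' = Cv'$ for a constant matrix~$C$.
By~\eqref{col} again, $C$ commutes with~$\bM$, so it is a non-zero scalar.
This proves the first statement.

If we can take $P_0 = O$ then, as $v$ vanishes nowhere, $U = v\ell$ for a
unique row~$\ell$ of sections of $\pi^*N \otimes L^{-1}$. This row
satisfies~\eqref{row}, so $\ell = \ell_u$ with $u = s\vartheta \in W$. By
\eqref{rankone} and Proposition~\ref{complete} we get $c = s|_\Gamma/\omega$.
The converse is Theorem~\ref{principal}.
\end{proof}

\section{Finding Equations for $X$ in $\PP(R^r)$}\label{eqsbig}

We return to an arbitrary polarisation, and write
$\Phi_u = \varphi_\eta \circ m_u$. If $z$ lies on the image of~$g_X$, then
by~\eqref{rankone} the elements $\Phi_u(z)$ for $u \in W$ all lie in one
minimal right ideal. We show that this property characterises the image.

\begin{Theorem}\label{minors}
Suppose that $\pi^*N \equiv L^k$, and that either
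\begin{itemize}
\item[(a)] $\lambda$ is $n$ times a polarisation, $n \ge 3$ and $k \ge 3$, or
\item[(b)] $L$ is very ample and $k \ge 2g+2$.
\end{itemize}
Then $g_X$ is an embedding, and the homogeneous ideal of its image is
generated by the coordinates of
\begin{equation}\label{quadrics}
  \Phi_u(z) * a * \Phi_{u'}(z) - \Trd\bigl(\Phi_u(z) * a\bigr)\,\Phi_{u'}(z)
\end{equation}
for $u,u' \in W$ and $a \in D_\eta$. Conversely, for any~$N$, if $g_X$ is an
embedding and these quadrics define its image as a set, then $L$ is very
ample.
\end{Theorem}

If $L$ is very ample then $d \ge g+1$, so (b) holds for the choice of~$N$
in~\eqref{canonical}. In the setting of Section~\ref{ncov} we have $k = n$,
and the quadrics generate the ideal if and only if $n \ge 3$. We do not claim
that the bound in~(b) is the best possible.

The proof identifies~\eqref{quadrics} with the $2 \times 2$ minors of a
multiplication table $H^0(L_1) \otimes H^0(L_2) \to H^0(L_1 \otimes L_2)$.
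That such minors generate the ideal when both factors are positive enough was
proved for curves in~\cite{EKS} and in general in~\cite{SS}; see
also~\cite{AP}. Here the factor $L_1 = L$ is prescribed, so we give a direct
argument.

We work over~$\Kbar$. Given an ample line bundle~$L_0$, we say that a line
bundle has {\em level}~$l$ if it is algebraically equivalent to~$L_0^l$. We
need two known results, both valid in any characteristic.
\begin{itemize}
\item[(KS)] (Koizumi, Sekiguchi \cite{Koizumi,Sekiguchi}.) If $L_1$ has level
at least~$3$ and $L_2$ has level at least~$2$, then
$H^0(L_1) \otimes H^0(L_2) \to H^0(L_1 \otimes L_2)$ is surjective.
\item[(MK)] (Mumford, Kempf; see \cite[Theorem~2.5]{PP}.) Let $F$ and $F'$ be
vector bundles on~$A$, all of whose twists by $\Pic^0 A$ have no higher
cohomology. Then $H^0(F \otimes F')$ is spanned by the products
$H^0(F \otimes \chi) \cdot H^0(F' \otimes \chi^{-1})$ for
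$\chi \in \Pic^0 A$.
\end{itemize}
We write $\RR(L_1,L_2)$ for the kernel of the multiplication map in~(KS), and
omit the tensor sign between line bundles. The next lemma is due to
Kempf~\cite{Kempf}; we include its short deduction from (KS) and~(MK).

\begin{Lemma}\label{kempf}
\textup{(i)} If $L_1$, $L_2$, $L_3$ have levels at least $3$, $4$, $3$, then
$\RR(L_1,L_2) \otimes H^0(L_3) \to \RR(L_1,L_2L_3)$ is surjective.

\textup{(ii)} The ideal of the embedding given by a line bundle of level at
least~$4$ is generated by quadrics. In level~$3$ it is generated by quadrics
and cubics.
\end{Lemma}

\begin{proof}
(i) Let $\KK$ be the kernel of $H^0(L_1) \otimes \oh_A \to L_1$, so that
$\RR(L_1,L') = H^0(\KK L')$. By~(KS), $\KK L'$ has no higher cohomology if
$L'$ has level at least~$2$. By (MK) and then~(KS), $H^0(\KK L_2L_3)$ is
spanned by the products
\[ H^0(\KK L_2L_0^{-2}\chi) \cdot H^0(L_0^2\chi^{-1}) \cdot H^0(L_3), \]
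and these lie in $H^0(\KK L_2) \cdot H^0(L_3)$.

(ii) Call the bundle~$L_1$, and let $I$ be the ideal. By~(KS) the embedding
is projectively normal. A form $\sum x_iF_i \in I_{j+2}$ gives an element
$\sum x_i \otimes F_i$ of $\RR(L_1,L_1^{j+1})$, which determines the form
modulo $H^0(L_1) \cdot I_{j+1}$. If $L_1^j$ has level at least~$4$, then
by~(i) this element also comes from a form in $H^0(L_1) \cdot I_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minors}]
We may assume that $K = \Kbar$. Put $L_1 = L$, $L_2 = \pi^*N \otimes L^{-1}$
and $V_{ij} = H^0(L_1^iL_2^j)$. By Proposition~\ref{complete} the linear
forms on~$\PP(R^r)$ are the elements of~$V_{11}$. If $a$ is the matrix unit
with indices $(j,i')$, then the $(i,j')$ entry of $UaU' - \Tr(Ua)U'$ is
$U_{ij}U'_{i'j'} - U_{i'j}U'_{ij'}$. So by \eqref{rankone} and
Lemma~\ref{basis}, the quadrics~\eqref{quadrics} span the same subspace of
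$\Sym^2V_{11}$ as
\begin{equation}\label{minor}
  (st)(s't') - (st')(s't), \qquad s,s' \in V_{10}, \quad t,t' \in V_{01}.
\end{equation}
In both cases (a) and (b), $L_1L_2$ has level at least~$4$ for a suitable
choice of~$L_0$. So $g_X$ is an embedding whose ideal is generated by
quadrics. We must show that the elements~\eqref{minor} span the kernel of
$\Sym^2V_{11} \to V_{22}$.

In case~(a), $L_1$ and $L_2$ have levels $n \ge 3$ and $n(k-1) \ge 6$. Let
$\psi$ be a linear form on $\Sym^2V_{11}$ that kills~\eqref{minor}. For fixed
$t' \in V_{01}$, consider the form $s' \otimes w \mapsto \psi((w)(s't'))$ on
$V_{10} \otimes V_{11}$. By Lemma~\ref{kempf}, $\RR(L_1,L_1L_2)$ is spanned
by tensors $\sum s'_i \otimes st_i$ with $\sum s'_it_i = 0$. On such a tensor
the form takes the value
\[ \sum \psi\bigl((st_i)(s'_it')\bigr)
   = \sum \psi\bigl((st')(s'_it_i)\bigr) = 0 . \]
So there is a linear form $\psi_1$ on $V_{01} \otimes V_{21}$ with
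$\psi((st)(s't')) = \psi_1(t' \otimes ss't)$. Since
$V_{20} = V_{10} \cdot V_{10}$ by~(KS), we have
$\psi_1(t' \otimes wt) = \psi_1(t \otimes wt')$ for all $w \in V_{20}$. By
Lemma~\ref{kempf} again, $\RR(L_2,L_1^2L_2)$ is spanned by tensors
$\sum t_i \otimes w_it$ with $w_i \in V_{20}$ and $\sum t_iw_i = 0$. On these
$\psi_1$ takes the value $\psi_1(t \otimes \sum w_it_i) = 0$. Hence
$\psi((st)(s't'))$ is a linear function of $ss'tt' \in V_{22}$. As
$V_{11} = V_{10} \cdot V_{01}$, the form $\psi$ factors through~$V_{22}$, as
required.

In case~(b), let $Y$ be the blow-up of $A \times A$ along the diagonal, with
exceptional divisor $\Xi \cong A \times \PP^{g-1}$. Let $\LL_i$ be the
pull-back of $L_i \boxtimes L_i$ to~$Y$. Since $L_1$ is very ample, the
sections $s \boxtimes s' - s' \boxtimes s$ generate $\HH = \LL_1(-\Xi)$.
Choose $2g+1$ linear combinations of them with no common zero. Their Koszul
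complex shows that $H^0(\LL_2)^{\oplus(2g+1)} \to H^0(\LL_2\HH)$ is
surjective, provided that
\[ H^i(Y,\LL_2\HH^{-i}) = 0 \qquad \text{for } 1 \le i \le 2g. \]
Now $\LL_2\HH^{-i} = \NN(i\,\Xi)$, where $\NN$ is the pull-back of
$L' \boxtimes L'$ and $L' \equiv L^{k-1-i}$ is ample. This sheaf has a
filtration whose quotients are $\NN$ and the sheaves
$L'^{\,2} \boxtimes \oh(-j)$ on~$\Xi$, for $1 \le j \le i$. We have
$H^i(Y,\NN) = 0$. Also $H^i(\PP^{g-1},\oh(-j))$ can be non-zero only if
$i = g-1$ and $j \ge g$, which contradicts $j \le i$. This proves the
vanishing. Therefore $H^0(\LL_2\HH) = \RR(L_1L_2,L_1L_2)$ is spanned by the
tensors $st \otimes s't' - s't \otimes st'$, whose images in $\Sym^2V_{11}$
are the elements~\eqref{minor}.

For the converse, suppose that $L$ is not very ample. Then there is a
subscheme of~$A$ of length two that imposes at most one condition
on~$V_{10}$. If $s$ vanishes on this subscheme, then every linear form $st$
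vanishes on the line that the subscheme spans in~$\PP(R^r)$. So all the
quadrics~\eqref{minor} vanish on this line. But an abelian variety contains
no lines.
\end{proof}

The remaining case $n = 2$ of Section~\ref{ncov} is covered by the following
analogue of the quadrics in \cite[Section~3]{paperII}.

\begin{Proposition}
In the setting of Section~\ref{ncov}, let $J \subset R \otimes R$ be the
smallest subspace such that $\eta^{-1}G \otimes G$ lies in
$J \otimes H^0(X,\pi^*N^2)$. Then $J$ is independent of~$\eta$, and for every
$n \ge 2$ the ideal of $g_X(X)$ is generated by the quadrics
$\pair{a}{\eta^{-1}z \otimes z}$, where $a \in (R \otimes R)^*$
annihilates~$J$.
\end{Proposition}

\begin{proof}
The second statement follows from the definition of~$J$ and
Lemma~\ref{kempf}. For the first we work over~$\Kbar$. By \eqref{transl}
and~\eqref{perfect}, $J$ is a module over~$\Delta(R)$. Any other element
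of~$Z$ has the form $\eta\,\partial\gamma$, and passing to it replaces $G$
by~$\gamma G$. This multiplies $J$ by the unit~$\Delta\gamma$, and so leaves
it unchanged.
\end{proof}

\section{Finding Equations for $X$ in $\PP^{d-1}$}\label{eqssmall}

Suppose that we are given a trivialisation of~$D_\eta$, with matrix
$\bM \in \Mat_d(R)$, so that $S = \PP^{d-1}$. Following~\cite{paperII}, we
could now find the image of~$f_X$ by eliminating variables from the equations
of Section~\ref{eqsbig}. Instead we write down the answer directly. The
resulting equations are a form, over~$K$ and for any twist, of the theta
relations of Mumford~\cite{MumfordEq}, which are stated in terms of a theta
structure.

Fix $m \ge 2$. Let $A_m \subset A^m$ and
$\Gamma_m = \Spec R_m \subset \Gamma^m$ be the kernels of the sum maps. If
$\chi \in \Pic^0 A$ then $\chi^{\boxtimes m}$ is trivial on~$A_m$. So the
morphism $B \to \Pic_{A_m}$ given by $M \mapsto M^{\boxtimes m}|_{A_m}$ is
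constant, and its value is a rigidified line bundle $\Lambda_m$ defined
over~$K$.

This bundle has a canonical trivialisation on~$\Gamma_m$. To see this, let
$\alpha$ be any lifting on any $M \in B(K')$. For
$(T_1,\dots,T_m) \in \Gamma_m$ the product $\alpha_{T_1} \cdots \alpha_{T_m}$
is a scalar, and
\begin{equation}\label{cantriv}
  (\alpha_{T_1} \cdots \alpha_{T_m})^{-1} \cdot
  (\alpha_{T_1}o \otimes \dots \otimes \alpha_{T_m}o)
\end{equation}
is a point of~$\widetilde{\Lambda}_m$ above $(T_1,\dots,T_m)$. It is
unchanged when $\alpha$ is replaced by~$\gamma\alpha$. Liftings exist locally
on~$B$, and $H^0(B,\oh_B) = K$, so it is independent of~$M$ and defined
over~$K$.

\begin{Definition}
Let $J_m \subset R_m$ be the image of $H^0(A_m,\Lambda_m)$ under evaluation
at~\eqref{cantriv}, and let $J_m^\perp \subset R_m^*$ be its annihilator.
\end{Definition}

These spaces depend only on $(A,\lambda)$. The cocycle and the trivialisation
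enter through the matrix
\[ \Omega = \bM(T_1) \otimes \dots \otimes \bM(T_{m-1}) \otimes
   \bigl(\bM(T_1) \cdots \bM(T_{m-1})\bigr)^{-1} \in \Mat_{d^m}(R_m). \]
It is equal to $\bM(T_1) \otimes \dots \otimes \bM(T_m)$ divided by the
scalar $\bM(T_1) \cdots \bM(T_m)$. We write $\bx$ for the column vector of
coordinates on~$\PP^{d-1}$.

\begin{Theorem}\label{formula}
Let $(A,\lambda)$ be any polarised abelian variety over any field, let
$\eta \in Z$, and let $\bM$ be a trivialisation of~$D_\eta$. For each
$m \ge 2$, the forms of degree~$m$ vanishing on the image of
$f_X : X \dra \PP^{d-1}$ are spanned by the entries of
\[ \pair{a}{\Omega}\;\bx^{\otimes m}, \qquad a \in J_m^\perp . \]
If $\lambda$ is $n$ times a polarisation, then the ideal of the image is
generated by these forms for $m = 2$ when $n \ge 4$, and for $m = 2,3$ when
$n = 3$.
\end{Theorem}

The last sentence follows from the rest by Lemma~\ref{kempf}. For the rest we
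may take $K = \Kbar$, and by Proposition~\ref{triv} we may choose $v$ so that
\eqref{col} holds for the given~$\bM$. Let $V = K^d$ be the space of column
vectors, and let $\Sigma \subset V^{\otimes m}$ be the span of the tensors
$v(\Pt)^{\otimes m}$ for $\Pt \in \widetilde{L}(K)$. The forms we want are
the $\ell\,\bx^{\otimes m}$, where $\ell$ is a row vector
annihilating~$\Sigma$. So the theorem is a consequence of the next two
lemmas.

\begin{Lemma}
The matrix $\pair{a}{\Omega}$ annihilates~$\Sigma$ if and only if
$a \in J_m^\perp$.
\end{Lemma}

\begin{proof}
Let $s_i = \ell_i\, v \circ \iota_{\Pt}$ be sections of $M = \UU_{\pi(P)}$.
By Lemma~\ref{key}, the value of $s_1 \boxtimes \dots \boxtimes s_m$
at~\eqref{cantriv} is
$(\ell_1 \otimes \dots \otimes \ell_m)\,\Omega\, v(\Pt)^{\otimes m}$. It
therefore suffices to show that such products span $H^0(A_m,\Lambda_m)$ as
$M$ runs over~$B(K)$.

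Identify $A_m$ with~$A^{m-1}$, and let $\sigma : A^{m-1} \to A$ be the sum
map. Put $F = \sigma_*L^{\boxtimes(m-1)}$ and $F' = [-1]^*L$, so that
$H^0(A_m,\Lambda_m) = H^0(A,F \otimes F')$. The fibres of~$\sigma$ are
abelian varieties on which $L^{\boxtimes(m-1)}$ is ample. So $F$ is a vector
bundle and the higher direct images vanish. For $\chi \in \Pic^0 A$ we have
\[ F \otimes \chi = \sigma_*(L \otimes \chi)^{\boxtimes(m-1)}, \qquad
   F' \otimes \chi^{-1} = [-1]^*(L \otimes \chi). \]
These bundles have no higher cohomology, and their spaces of sections are
$H^0(L \otimes \chi)^{\otimes(m-1)}$ and $H^0(L \otimes \chi)$. The claim is
now~(MK).
\end{proof}

When $\lambda$ is inseparable, $V^{\otimes m}$ need not be a semisimple
representation of the theta group. The next proof avoids this difficulty by
moving $m-1$ of the factors across, so as to obtain a module over~$D_\eta$.

\begin{Lemma}
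The annihilator of~$\Sigma$ is spanned by the rows of those matrices
$\pair{a}{\Omega}$, with $a \in R_m^*$, that annihilate~$\Sigma$.
\end{Lemma}

\begin{proof}
Since $\widetilde{L}$ is reduced, a row annihilating~$\Sigma$ annihilates
$v^{\otimes m}$ identically. So by~\eqref{col}, $\Sigma$ is stable under
$\bM(T)^{\otimes m}$ for all $T \in \Gamma(K')$. The rule
\[ \psi \cdot \delta_T = \bigl(\bM(T)^{-1}\bigr)^{\otimes(m-1)}
   \circ \psi \circ \bM(T)^{\otimes m} \]
makes the space of linear maps
$\psi : V^{\otimes m}/\Sigma \to V^{\otimes(m-1)}$ a right $D_\eta$-module.
As $D_\eta \cong \Mat_d(K)$, this module is a sum of copies of the
module~$V^*$ of row vectors. A module homomorphism from~$V^*$ into it has the
form $\ell \mapsto (\ell \otimes 1) \circ \Psi$, where $\Psi$ is an
endomorphism of~$V^{\otimes m}$ that annihilates~$\Sigma$ and commutes with
every $\bM(T)^{\otimes m}$. So the rows of such matrices~$\Psi$ span the
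annihilator of~$\Sigma$.

It remains to write $\Psi$ as $\pair{a}{\Omega}$. The entries of
$\bM(T_1) \otimes \dots \otimes \bM(T_m)$ are a basis of~$R^{\otimes m}$, so
$\Psi = \pair{a'}{\bM(T_1) \otimes \dots \otimes \bM(T_m)}$ for a unique
linear form $a'$ on~$R^{\otimes m}$. Conjugation by $\bM(T)^{\otimes m}$
multiplies this tensor product by $e(T,T_1+\dots+T_m)$. Hence $a'$ kills all
multiples of $e(T,T_1+\dots+T_m) - 1$. By~\eqref{perfect} it kills all
multiples of $h(T_1+\dots+T_m) - h(O)$ for $h \in R$, that is, the ideal
of~$\Gamma_m$. So $a' \in R_m^*$. On~$\Gamma_m$ the tensor product is a unit
times~$\Omega$, and we absorb this unit into~$a'$.
\end{proof}

We end by making the quadrics completely explicit in the situation
of~\cite{paperII}. Let $E$ be an elliptic curve, let $n$ be prime to the
characteristic, and let $t$ be a local parameter at~$O$. For $T \in E[n]$ let
$F_T$ be the function with divisor $n(T) - n(O)$ whose expansion in~$t$ has
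leading coefficient~$1$. The product $F_T(P)F_{-T}(P-T)$ is independent
of~$P$, and we write $\kappa(T)$ for its inverse. For $t = x/y$ this is the
constant called $\eps(T,-T)$ in~\cite{paperII}.

\begin{Corollary}
Let $n \ge 4$, and let $C \subset \PP^{n-1}$ be the $n$-covering of~$E$
determined by a cocycle and a trivialisation~$\bM$ of its obstruction
algebra. The homogeneous ideal of~$C$ is generated by the entries of
\[ \sum_{T \in E[n]} a(T)\;\bM(T)\bx \otimes \bM(T)^{-1}\bx , \]
where $a \in R$ runs over the solutions of the linear equations
\[ (-1)^n a(O)\,(t^{2n}h)(O) + \sum_{T \ne O} a(T)\,\kappa(T)\,h(T) = 0,
   \qquad h \in H^0(E,\oh(2nO)). \]
\end{Corollary}

\begin{proof}
By Theorem~\ref{formula} we only have to compute~$J_2$, and for this we may
use any lifting. Take $M = \oh(nO)$, rigidified by $s(o) = (t^ns)(O)$, and
define $\alpha_T$ by $(s \circ \alpha_T)(P) = s(P+T)F_{-T}(P)$. Then
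$\alpha_T\alpha_{-T} = \kappa(T)^{-1}$, and $s(\alpha_T\,o) = s(T)$ for
$T \ne O$. Identify $A_2$ with~$E$ by $P \mapsto (P,-P)$. Then
$\Lambda_2 = \oh(2nO)$, and $s \boxtimes s'$ is the function
$h(P) = s(P)s'(-P)$. Its value at~\eqref{cantriv} is $\kappa(T)h(T)$ for
$T \ne O$, and $(-1)^n(t^{2n}h)(O)$ for $T = O$. Since these sections
generate~$\Lambda_2$, the same formulae hold for all
$h \in H^0(E,\Lambda_2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
D. Agostini and J. Park,
\emph{Determinantal ideals of secant varieties}, arXiv:2510.01895.

\bibitem{paperI}
J.E. Cremona, T.A. Fisher, C. O'Neil, D. Simon and M. Stoll,
\emph{Explicit $n$-descent on elliptic curves, I. Algebra},
J. reine angew. Math. \textbf{615} (2008), 121--155.

\bibitem{paperII}
J.E. Cremona, T.A. Fisher, C. O'Neil, D. Simon and M. Stoll,
\emph{Explicit $n$-descent on elliptic curves, II. Geometry},
J. reine angew. Math. \textbf{632} (2009), 63--84; arXiv:math/0611606.

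\bibitem{paperIII}
J.E. Cremona, T.A. Fisher, C. O'Neil, D. Simon and M. Stoll,
\emph{Explicit $n$-descent on elliptic curves, III. Algorithms},
Math. Comp. \textbf{84} (2015), 895--922.

\bibitem{EKS}
D. Eisenbud, J. Koh and M. Stillman,
\emph{Determinantal equations for curves of high degree},
Amer. J. Math. \textbf{110} (1988), 513--539.

\bibitem{FR}
T. Fisher and L. Radi\v{c}evi\'c,
\emph{Visible $3$-torsion in the Tate-Shafarevich group of a genus~$2$
Jacobian}, arXiv:2612.31660.

\bibitem{FY}
T. Fisher and J. Yan,
\emph{Computing the Cassels-Tate pairing on the $2$-Selmer group of a
genus~$2$ Jacobian}, arXiv:2306.06011.

\bibitem{FTvL}
E.V. Flynn, D. Testa and R. van Luijk,
\emph{Two-coverings of Jacobians of curves of genus~$2$},
Proc. London Math. Soc. \textbf{104} (2012), 387--429.

\bibitem{GG}
D.M. Gordon and D. Grant,
\emph{Computing the Mordell-Weil rank of Jacobians of curves of genus two},
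Trans. Amer. Math. Soc. \textbf{337} (1993), 807--824.

\bibitem{Kempf}
G.R. Kempf, \emph{Linear systems on abelian varieties},
Amer. J. Math. \textbf{111} (1989), 65--94.

\bibitem{Koizumi}
S. Koizumi,
\emph{Theta relations and projective normality of abelian varieties},
Amer. J. Math. \textbf{98} (1976), 865--889.

\bibitem{Laga}
J. Laga, \emph{Polarizations, torsors and theta groups}, arXiv:2510.24678.

\bibitem{LS}
R.G. Larson and M.E. Sweedler,
\emph{An associative orthogonal bilinear form for Hopf algebras},
Amer. J. Math. \textbf{91} (1969), 75--94.

\bibitem{Mukai}
S. Mukai, \emph{Duality between $D(X)$ and $D(\hat{X})$ with its application
to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{MumfordEq}
D. Mumford, \emph{On the equations defining abelian varieties, I},
Invent. Math. \textbf{1} (1966), 287--354.

\bibitem{MumfordAV}
D. Mumford, \emph{Abelian varieties}, 2nd ed., Oxford University Press, 1974.

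\bibitem{PP}
G. Pareschi and M. Popa, \emph{Regularity on abelian varieties I},
J. Amer. Math. Soc. \textbf{16} (2003), 285--302.

\bibitem{Sekiguchi}
T. Sekiguchi, \emph{On projective normality of abelian varieties II},
J. Math. Soc. Japan \textbf{29} (1977), 709--727.

\bibitem{SS}
J. Sidman and G.G. Smith,
\emph{Linear determinantal equations for all projective schemes},
Algebra Number Theory \textbf{5} (2011), 1041--1061.

\bibitem{Yan}
J. Yan, \emph{Computing the Cassels-Tate pairing for genus two Jacobians with
rational two torsion points}, arXiv:2109.08258.

\end{thebibliography}

\end{document}
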